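\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mainresult}[2]{%
\begin{center}\begin{minipage}[c]{0.9\linewidth}
\textbf{Main Result #1 (informal).} \textit{#2}
\end{minipage}\end{center}}

\title{Safe Manipulability of Maximum Nash Welfare\\ for Divisible Goods and Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lie is a \emph{safe manipulation} if it sometimes helps the liar and never hurts her.
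The \emph{RAT-degree} of a mechanism is the least number of other agents whose reports she must know for such a lie to exist.
Hartman, Segal-Halevi and Tao conjectured that in cake cutting with $n$ agents the maximum Nash welfare mechanism has degree $n-1$, the largest value possible for a manipulable mechanism.

We prove the conjecture for every tie-breaking rule, and so obtain an envy-free and Pareto-optimal mechanism of degree $n-1$.
The proof is phrased in terms of profile labellings like those that Archbold, de Keijzer and Ventre introduced for non-obvious manipulability.
For additive valuations over divisible goods we find an exact threshold: an agent with entitlement $\beta$ can manipulate safely in some instance if and only if the agents she does not know have total entitlement less than $\beta(1-\beta)$.
We then show that the degree remains $n-1$ on rich domains of strictly convex homothetic preferences, but can fall to zero for piecewise-linear concave valuations.
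Finally, for indivisible goods, every mechanism that is envy-free up to one good and fractionally Pareto-optimal has degree at most $\lceil n/2\rceil$.
\end{abstract}

\section{Introduction}

A mechanism is strategyproof if lying never pays, whatever the other agents report.
In fair division this is usually too much to ask.
No strategyproof cake-cutting mechanism is proportional, even for two agents \citep{BuSongTao2023}, and in exchange economies strategyproofness conflicts with efficiency and individual rationality \citep{Hurwicz1972,Serizawa2002}.
If incentives are set aside, the standard way to share divisible resources is to maximise \emph{Nash welfare}, the product of the agents' utilities.
The result is envy-free and Pareto-optimal, and it is the competitive equilibrium of a market in which everyone has the same income \citep{EisenbergGale1959,SegalHaleviSziklai2019}.

This mechanism can be manipulated.
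Suppose three agents share two goods, the first agent values them at $(1/3,2/3)$, and the other two want only the second good.
The first agent obtains $9/27$ by telling the truth and $11/27$ by reporting $(1/4,3/4)$.
Her lie relies on knowing both opponents, however.
If one of them instead reports a valuation just slightly more tilted towards the first good than $(1/4,3/4)$, then the truth still earns $9/27$ while the lie earns about $8/27$.

\citet{Hartman2025} turn this observation into a measure of incentives.
The \emph{RAT-degree} of a mechanism (for risk-avoiding truthfulness) is the least number of opponents an agent must know before she has a lie that sometimes helps and never hurts.
Strategyproof mechanisms have degree $n$, and all others have degree at most $n-1$.
They find that several established cake-cutting procedures have degree at most one.
They also construct a proportional and Pareto-optimal mechanism of degree $n-1$, which orders the agents by a deliberately erratic function of the reports.
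They ask whether proportionality can be strengthened to envy-freeness, and conjecture that maximum Nash welfare itself has degree $n-1$.

In this paper we (i) prove this conjecture; (ii) determine exactly how much must be unknown to a manipulator when entitlements are unequal; and (iii) examine how far the conclusion extends beyond additive valuations and divisible goods.

\bigbreak

\textbf{Our Contribution.}
We phrase our proof in the language of \citet{Archbold2022}.
To study non-obvious manipulability they attach a \emph{label} to each pair of a true type and a bid.
The label is the profile of the other agents at which the incentive constraint for that pair is checked.
In their simplest, \emph{single-line}, labellings it depends on the bid alone, and the analysis reduces to monotonicity along the labelled profiles.

We use labels to name the profiles at which a lie should backfire.
In their setting the designer chooses payments to make a labelling work.
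Here the mechanism is fixed and has no payments, so we must find labels that already work, against arbitrary reports of the known agents.
It suffices for the unknown agents to \emph{imitate the lie}, with a vanishing tilt towards the truth.
The liar and her imitators then act as a single buyer, and a two-cycle argument shows that she is left with the part of their joint purchase that she likes least.
Either she loses, or her lie changes no equilibrium price under any report of the unknown agents.

\mainresult{1}{In cake cutting, every mechanism that maximises Nash welfare has RAT-degree $n-1$.}

The mechanism needs no modification, and ties may be broken in any way.
The same labelling applies when the agents have unequal entitlements summing to one, and for divisible goods it is then exactly optimal.

\mainresult{2}{With additive valuations over divisible goods, an agent of entitlement $\beta$ has a safe manipulation in some instance if and only if the agents unknown to her have total entitlement less than $\beta(1-\beta)$.}

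This gives a formula for the degree at every vector of entitlements.
It also shows that ignorance of a quarter of the total entitlement always rules out safe manipulation.

For strictly convex preferences we change the labelling.
The unknown agents now report, approximately, a price vector, which we choose by a fixed-point argument so that it clears the market under both the truth and the lie.
This argument also handles coalitions.
Two negative results mark the limits of the theory.

\mainresult{3}{Maximum Nash welfare has degree $n-1$ on rich domains of strictly convex homothetic preferences, but can have degree $0$ with piecewise-linear concave valuations. For indivisible goods, envy-freeness up to one good together with fractional Pareto-optimality forces the degree down to at most $\lceil n/2\rceil$.}

\bigbreak

\textbf{Related Work.}
\citet{BuSongTao2023} introduce risk-averse truthfulness for cake cutting and give an envy-free mechanism that an agent who knows nothing about the others cannot safely manipulate.
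\citet{Conitzer2011} study a similar notion in voting with partial information.
The closest work to ours is that of \citet{Hartman2025}, who define the RAT-degree and analyse it for auctions, fair division, voting and matching.
Besides the cake-cutting results above, they obtain a mechanism of degree $n-1$ for indivisible goods that is envy-free up to one good (EF1).

\citet{TroyanMorrill2020} propose non-obvious manipulability (NOM), which compares only best cases and worst cases.
The labellings of \citet{Archbold2022} were later developed into ``golden tickets'' and ``wooden spoons'' \citep{Archbold2024,deKeijzer2025}, and \citet{Demoor2026} consider a version of NOM in which an agent knows the reports of her own group.
\citet{OrtegaSegalHalevi2022} show that proportional and Pareto-optimal direct cake-cutting mechanisms are NOM.
\citet{PsomasVerma2022} show that NOM is compatible with EF1 and fractional Pareto-optimality, in contrast with our last theorem.
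Both papers bound worst cases by letting \emph{all} opponents copy the manipulator's \emph{true} valuation.
We may control only one opponent, and we let him copy the lie.

Other work limits how much can be gained by manipulating a market.
The gain vanishes in large economies under suitable conditions \citep{RobertsPostlewaite1976,AzevedoBudish2019}.
With additive valuations it is at most a factor of two, both for divisible goods \citep{Chen2012} and for cake \citep{Bei2023}.
Such bounds do not say whether a gain can be had without risk.
We borrow two tools from the theory of markets.
Lemma~\ref{lem:prices} is a standard gross-substitutes argument, of the kind that underlies the monotonicity of Nash-optimal division \citep{SegalHaleviSziklai2019}.
The use of linear preferences to pin down a Walrasian price is familiar from \citet{Hurwicz1979}.

\section{Preliminaries}
\label{sec:prelim}

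There are $n\ge2$ agents and $m\ge2$ divisible goods, each in unit supply.
Agent $k$ has a public \emph{entitlement} $e_k>0$, and $\sum_k e_k=1$.
An \emph{allocation} $x$ consists of bundles $x_k\in\R_+^m$ with $\sum_k x_k\le\one$.
Agent $k$ \emph{holds} good $g$ if $x_{kg}>0$.
For a bundle $y$ and a set $T$ of goods, $y_T$ agrees with $y$ on $T$ and is zero elsewhere.

A \emph{valuation} is a function $v:\R_+^m\to\R_+$ that is continuous, non-decreasing, concave, homogeneous of degree one and not identically zero.
It is \emph{additive} if $v(y)=v\cdot y$ for a vector, also written $v$.
Types and bids come from a common domain $D$ of valuations.
An allocation is \emph{Nash-optimal} for the bid profile $t$ if it maximises $\prod_k t_k(x_k)^{e_k}$.
A \emph{Nash mechanism} is any function $M$ that maps each $t\in D^n$ to a Nash-optimal allocation.
We assume nothing about how it breaks ties.

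Fix an agent $i$, and partition the others into a set $K$ of \emph{known} agents and a set $J$ of \emph{unknown} agents.
Throughout we write
\[
\beta=e_i,\qquad L=\sum_{k\in K}e_k,\qquad U=\sum_{j\in J}e_j,\qquad\text{so that }\beta+L+U=1.
\]
Once the known bids $t_K$ are fixed, $(b,w)$ denotes the profile in which $i$ bids $b$, the agents of $J$ bid $w\in D^J$, and the agents of $K$ bid $t_K$.
For an agent of type $v$, the bid $b$ \emph{gains} at $w$ if $v(M_i(b,w))>v(M_i(v,w))$, and \emph{loses} at $w$ if $v(M_i(b,w))<v(M_i(v,w))$.

\begin{definition}[RAT-degree, \citealp{Hartman2025}]
Given $t_K$, a bid $b$ is a \emph{safe manipulation} for type $v$ if it gains at some $w\in D^J$ and loses at none.
The \emph{RAT-degree} of $M$ is the least $|K|$ for which some agent has a safe manipulation for some $t_K$ and $v$.
If there is no such $K$, the degree is $n$.
\end{definition}

An \emph{equilibrium} for the profile $t$ is an allocation $x$ together with prices $p\in\R_+^m$ such that:
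\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item $p\cdot x_k=e_k$ for each agent $k$;
\item each good of positive price is fully allocated;
\item each agent $k$ has a \emph{multiplier} $\alpha_k>0$ such that $t_k(y)\le\alpha_k\,p\cdot y$ for all bundles $y$, with equality at $y=x_k$.
\end{enumerate}
It follows that the prices sum to one and that $t_k(x_k)=\alpha_ke_k$.
For an additive bid, (E3) says that $t_{kg}\le\alpha_kp_g$ for every $g$, with equality on the goods that $k$ holds.
In that case $\alpha_k=\max\{t_{kg}/p_g:p_g>0\}$ depends only on the bid and the prices.
We use the theorem of \citet{EisenbergGale1959} and \citet{Eisenberg1961}: \emph{an allocation is Nash-optimal if and only if it forms an equilibrium with some price vector.}
Two consequences will be needed several times.

\begin{remark}
\label{rem:basic}
(a) All Nash-optimal allocations for $t$ give agent $k$ the same value $t_k(x_k)$. If $t_k$ is strictly quasi-concave, they give her the same bundle.

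(b) If a sequence of profiles converges to a profile $t$ uniformly on $[0,1]^m$, then any sequence of equilibria for them has a subsequence converging to an equilibrium for $t$.
\end{remark}

\begin{proof}
For (a), the optimal product is positive, since the allocation $x_k=e_k\one$ gives everyone positive value.
The midpoint of two optimal allocations gives each agent at least the average of her two values.
As the logarithm is strictly concave, the midpoint would have larger Nash welfare if some agent's two values differed.
It would also have larger Nash welfare if a strictly quasi-concave agent had two different bundles of equal value.

For (b), allocations and prices lie in compact sets, so we may pass to a convergent subsequence.
The multipliers $t_k(x_k)/e_k$ then converge as well.
Conditions (E1)--(E3) pass to the limit, and the limiting multipliers are positive because no $t_k$ is identically zero.
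\end{proof}

\section{Witness Labellings}
\label{sec:labellings}

To show that a profitable lie is unsafe we need just one profile at which it loses.
Following \citet{Archbold2022}, we commit in advance to where we shall look for it.

\begin{definition}[Witness labelling]
A \emph{labelling} assigns to each type $v$, bid $b$ and known profile $t_K$ a set $\lambda(v,b,t_K)\subseteq D^J$ of \emph{labelled profiles}.
It is \emph{valid} for $M$ if every bid that loses at none of its labelled profiles gains at no profile in $D^J$.
\end{definition}

If a valid labelling exists then $i$ has no safe manipulation.
The difficulty is to choose labels for which the two outcomes can be compared without knowing anything about $t_K$.

\begin{definition}[Imitation labelling]
Let $D$ be a convex set of additive valuations.
For $0<\varepsilon<1$ let $w^\varepsilon$ be the profile in which every agent of $J$ bids $(1-\varepsilon)b+\varepsilon v$.
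The \emph{imitation labelling} is $\lambda(v,b,t_K)=\{w^\varepsilon:0<\varepsilon<1\}$.
\end{definition}

As $\varepsilon\to0$ the labels tend to the profile $\bb$ in which all of $J$ bids $b$.
The labelling is thus single-line in the limit, and the true type serves only to break ties against the liar.
For the rest of this section $D$ is a convex set of additive valuations, $M$ is a Nash mechanism, and $J\ne\emptyset$.

\begin{lemma}
\label{lem:limit}
Suppose that $b$ loses at no $w^\varepsilon$.
Then there are equilibria $(x,p)$ for $(b,\bb)$ and $(x',p')$ for $(v,\bb)$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $v\cdot x_i\ge v\cdot x'_i$;
\item if $i$ holds $g$ in $x$ and $p_g=0$, then $v_g=0$;
\item if in $x$ agent $i$ holds $g$ and some $j\in J$ holds $h$, and $p_g,p_h>0$, then $v_g/p_g\le v_h/p_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the outputs of $M$ at $(b,w^\varepsilon)$ and at $(v,w^\varepsilon)$, together with supporting prices.
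By Remark~\ref{rem:basic}(b), along some sequence $\varepsilon\to0$ they converge to equilibria $(x,p)$ and $(x',p')$.
Part (a) follows from the hypothesis.
Let $(x^\varepsilon,p^\varepsilon)$ be the equilibrium at $(b,w^\varepsilon)$, and put $u=(1-\varepsilon)b+\varepsilon v$.
Any good that an agent holds in $x$ is also held by her in $x^\varepsilon$ for all sufficiently small $\varepsilon$ in the sequence.
Fix such an $\varepsilon$.

For (b), $p_g=0$ implies $b_g=0$ by (E3).
Since $i$ holds $g$ in $x^\varepsilon$, we get $p^\varepsilon_g=0$.
Then (E3) for an agent of $J$ gives $u_g=0$, so $v_g=0$.

For (c), agents $i$ and $j$ both bid $b$ in the limit and so have the same multiplier $\alpha_i$.
Hence $b_g=\alpha_ip_g>0$ and $b_h=\alpha_ip_h>0$, and therefore $p^\varepsilon_g,p^\varepsilon_h>0$.
In $x^\varepsilon$ agent $i$ chooses $g$ over $h$ and agent $j$ chooses $h$ over $g$, which gives the two-cycle
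\[
b_h\,p^\varepsilon_g\le b_g\,p^\varepsilon_h,\qquad u_g\,p^\varepsilon_h\le u_h\,p^\varepsilon_g.
\]
On multiplying, the prices cancel and we obtain $b_hu_g\le b_gu_h$.
This is equivalent to $b_hv_g\le b_gv_h$, and hence to (c).
\end{proof}

In the setting of Lemma~\ref{lem:limit}, define the \emph{pool} $z$ to be $x_i+\sum_{j\in J}x_j$ with all coordinates of zero price set to zero.
Thus $p\cdot z=\beta+U$.
Call a bundle $y$ a \emph{share} if $0\le y\le z$ and $p\cdot y=\beta$.
The next lemma says that if the lie does not lose, then no share becomes cheaper when $i$ switches to the truth.

\begin{lemma}
\label{lem:share}
Every share $y$ satisfies $p'\cdot y\ge\beta$.
\end{lemma}

\begin{proof}
Let $\bar x$ be $x_i$ with the coordinates of zero price set to zero.
By Lemma~\ref{lem:limit}(b) we have $v\cdot\bar x=v\cdot x_i$.
By Lemma~\ref{lem:limit}(c) there is a number $r$ such that, among goods of positive price, $v_g\le rp_g$ on those held by $i$ and $v_g\ge rp_g$ on those held by $J$.
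If $v_g<rp_g$ then nobody in $J$ holds $g$, so $y_g\le z_g=\bar x_g$.
If $v_g>rp_g$ then $\bar x_g=0\le y_g$.
Hence $(v-rp)\cdot(y-\bar x)\ge0$.
Since $p\cdot y=p\cdot\bar x$, it follows that $v\cdot y\ge v\cdot x_i$.
With $\alpha$ the multiplier of $i$ in $(x',p')$, we conclude that
\[
\alpha\beta=v\cdot x'_i\le v\cdot x_i\le v\cdot y\le\alpha\,p'\cdot y.\qedhere
\]
\end{proof}

In the next section we show that, if $U$ is large enough, any change of prices does make some share cheaper.

\section{Additive Agents}
\label{sec:additive}

All valuations in this section are additive.
We first locate the goods whose prices fall the most when some agents change their bids.

\begin{lemma}
\label{lem:prices}
Let $(x,p)$ and $(x',p')$ be equilibria for two profiles that agree outside a set $C$ of agents, and suppose that $p\ne p'$.
Put
\[
\theta=\min\{p'_g/p_g:p_g>0\},\qquad T=\{g:p_g>0,\ p'_g=\theta p_g\}.
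\]
Then $\theta<1$, $p'\ge\theta p$, and in $x$ some agent of $C$ holds a good of $T$.
In particular, taking $C=\emptyset$, equilibrium prices are unique.
\end{lemma}

\begin{proof}
Clearly $p'\ge\theta p$.
Both vectors sum to one and they differ, so $\theta<1$.
Let $H$ be the set of agents who hold a good of $T$ in $x$, and suppose that $H\cap C=\emptyset$.

Take $k\in H$, with bid $t_k$ and multipliers $\alpha_k,\alpha'_k$, and let $g\in T$ be a good she holds in $x$.
Then $0<\alpha_kp_g=t_{kg}\le\alpha'_k\theta p_g$, so $\alpha_k\le\theta\alpha'_k$.
If she holds a good $h$ with $p'_h>0$ in $x'$, then
\[
\alpha'_kp'_h=t_{kh}\le\alpha_kp_h\le\alpha'_k\theta p_h,
\]
so $h\in T$.
Thus in $(x',p')$ every agent of $H$ spends her whole entitlement on $T$.
It follows that
\[
\sum_{g\in T}p_g\le\sum_{k\in H}e_k\le\sum_{g\in T}p'_g=\theta\sum_{g\in T}p_g,
\]
which is impossible.
\end{proof}

\begin{theorem}
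\label{thm:main}
Let $M$ be a Nash mechanism on a convex set of additive valuations.
If $U\ge\beta(1-\beta)$ then the imitation labelling is valid.
Hence agent $i$ has no safe manipulation, whatever the known agents bid.
\end{theorem}

\begin{proof}
Since $U>0$, the set $J$ is non-empty.
Suppose that $b$ loses at no labelled profile, and take $(x,p)$, $(x',p')$ and the pool $z$ from Section~\ref{sec:labellings}.
We show first that $p'=p$, and then that $b$ gains nowhere.

\emph{Step 1: $p'=p$.}
Suppose not, and let $\theta<1$ and $T$ be as in Lemma~\ref{lem:prices}.
Let $T^c$ be the set of the remaining goods, and put $\tau=p\cdot z_T$, so that $p\cdot z_{T^c}=\beta+U-\tau$.

We claim that $\tau>U$.
Otherwise there is a share $y\le z_{T^c}$.
Replace the bundle of $i$ in $x$ by $y$, and the bundle of each $j\in J$ by $(e_j/U)(z-y)$.
All these agents bid $b$, and every good in the pool satisfies (E3) for $b$ with equality.
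So the new allocation is again an equilibrium for $(b,\bb)$ at prices $p$.
In it $i$ holds no good of $T$, contradicting Lemma~\ref{lem:prices} with $C=\{i\}$.

If $\tau\ge\beta$, there is a share $y\le z_T$.
It satisfies $p'\cdot y=\theta\beta<\beta$, contradicting Lemma~\ref{lem:share}.
If $\tau<\beta$, consider the share
\[
y=z_T+s\,z_{T^c},\qquad s=\frac{\beta-\tau}{\beta+U-\tau}.
\]
Since $p'$ sums to one and $p'\ge\theta p$,
\[
p'\cdot z_{T^c}\le1-\theta\,p\cdot(\one-z_{T^c})=1-\theta(L+\tau)=(\beta+U-\tau)+(1-\theta)(L+\tau).
\]
Therefore
\[
p'\cdot y\le\theta\tau+(\beta-\tau)+s(1-\theta)(L+\tau)
=\beta-(1-\theta)\,\frac{\tau(1-\beta)-\beta L}{\beta+U-\tau}.
\]
Using $\tau>U$ and $L=1-\beta-U$, we have
\[
\tau(1-\beta)-\beta L>U(1-\beta)-\beta(1-\beta-U)=U-\beta(1-\beta)\ge0.
\]
So $p'\cdot y<\beta$, again contradicting Lemma~\ref{lem:share}.

\emph{Step 2: $b$ gains nowhere.}
Let $\alpha$ and $\alpha_i$ be the multipliers of $i$ in $(x',p)$ and $(x,p)$ respectively, and let $S$ be the support of $z$.
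We have $v\le\alpha p$, while Lemma~\ref{lem:limit}(a) gives $v\cdot x_i\ge\alpha\beta=\alpha\,p\cdot x_i$.
So $v_g=\alpha p_g$ on the goods that $i$ holds in $x$.
At least one of them has positive price, so Lemma~\ref{lem:limit}(c) extends the equality to all of $S$.
Also $b\le\alpha_ip$, with equality on $S$.
Writing $c=p_S$, we obtain
\begin{equation}
\label{eq:sandwich}
c\le v/\alpha\le p\qquad\text{and}\qquad c\le b/\alpha_i\le p.
\end{equation}
The pair $(x,p)$ remains an equilibrium if $i$ and all the agents of $J$ bid $c$.
We use $c$ only as an auxiliary bid, so it need not lie in $D$.

Now let $w\in D^J$ be arbitrary.
Let $(\hat x,q)$ be an equilibrium for $(c,w)$, and let $\gamma$ be the multiplier of $i$, so that $c\le\gamma q$.
We claim that $p\le\gamma q$.
If $q=p$, then $c\le\gamma p$ forces $\gamma\ge1$ and the claim holds.
Otherwise apply Lemma~\ref{lem:prices} to $(x,p)$ and $(\hat x,q)$ with $C=J$.
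It gives a number $\eta$ with $q\ge\eta p$ and a good $g\in S$ with $q_g=\eta p_g$.
Then $p_g=c_g\le\gamma\eta p_g$, so $\gamma\eta\ge1$ and $\gamma q\ge p$.

Consequently every vector $u$ with $c\le u\le p$ satisfies $u\le\gamma q$.
Equality holds on the goods that $i$ holds in $\hat x$, because there $c_g=\gamma q_g$.
By \eqref{eq:sandwich}, $(\hat x,q)$ is therefore an equilibrium for both $(v,w)$ and $(b,w)$.
Prices are unique, so $q$ supports the output of $M$ at both profiles.
The truth gives $i$ value $\alpha\gamma\beta$.
The lie gives her a bundle that costs $\beta$ at prices $q$, and since $v\le\alpha\gamma q$ its value is at most $\alpha\gamma\beta$.
So $b$ does not gain at $w$.
\end{proof}

Below the threshold no labelling is valid.
Indeed, a single lie then gains against every report of the unknown agents.

\begin{theorem}
\label{thm:tight}
Let $M$ be a Nash mechanism on the domain of all additive valuations over $m\ge2$ goods.
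If $U<\beta(1-\beta)$ then there are $t_K$, $v$ and $b$ such that $b$ gains at every $w\in D^J$.
\end{theorem}

\begin{proof}
Choose $a$ with $U/(1-\beta)<a<\beta$, and note that $a>U$.
Let
\[
v=(\beta,1-\beta,0,\dots,0),\qquad b=(a,1-a,0,\dots,0),
\]
and let every known agent bid $(0,1,0,\dots,0)$.
Fix $w$, which is the empty profile if $J=\emptyset$.

We first determine the relative price of goods 1 and 2.
Suppose $i$ bids $(s,1-s,0,\dots,0)$ with $s\in\{a,\beta\}$, and let $p$ be the equilibrium prices.
Then $\pi:=p_1+p_2=\beta+L+u$, where $u\le U$ is the spending of $J$ on these two goods.
We claim that $p_1=\pi s$.
If $p_1<\pi s$, then $i$ spends everything on good 1, so $p_1\ge\beta\ge\pi s$, a contradiction.
If $p_1>\pi s$, then only $J$ buys good 1, so $u>s(1-U+u)$.
This gives $U(1-s)>s(1-U)$, that is, $U>s$, again a contradiction.

From now on let $p,\pi$ refer to the truthful bid and $p',\pi'$ to the bid $b$.
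The truth gives $i$ value $\beta/\pi$.
Put $\rho=\beta/a>1$ and $\sigma=(1-\beta)/(1-a)<1$.
Under the lie, one unit of money buys true value $\rho/\pi'$ when spent on good 1, and $\sigma/\pi'$ when spent on good 2.
The two goods together have true value one.
The known agents spend $L$ on good 2, and the unknown agents spend $\pi'-\beta-L$ on the two goods.
So the true value $V$ of what remains for $i$ satisfies
\begin{equation}
\label{eq:V}
V\ge1-\frac{\sigma L}{\pi'}-\frac{\rho(\pi'-\beta-L)}{\pi'}=1-\rho+\frac{\kappa}{\pi'},
\qquad\text{where }\kappa=\rho(\beta+L)-\sigma L\ge\rho\beta.
\end{equation}

Next we show that
\begin{equation}
\label{eq:pi}
\frac1{\pi'}-1\ge\frac1\rho\Bigl(\frac1\pi-1\Bigr).
\end{equation}
This is clear if $\pi'\le\pi$.
Otherwise $p'\neq p$, and Lemma~\ref{lem:prices} with $C=\{i\}$ shows that the minimum $\theta$ is attained at good 1 or good 2.
The price ratios of these goods are $\pi'/(\pi\rho)$ and $\pi'/(\pi\sigma)$, so $\theta\ge\pi'/(\pi\rho)$.
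Summing $p'\ge\theta p$ over the remaining goods gives $1-\pi'\ge\theta(1-\pi)$, which implies \eqref{eq:pi}.

Combining \eqref{eq:V} and \eqref{eq:pi}, we get $V\ge1-\rho+\kappa+\beta(1/\pi-1)$.
Finally,
\[
1-\rho+\kappa=\beta+(1-\sigma)L-(\rho-1)U=\beta+(\beta-a)\Bigl(\frac L{1-a}-\frac Ua\Bigr)>\beta,
\]
because $a(L+U)>U$.
Hence $V>\beta/\pi$.
\end{proof}

The two theorems together determine the degree.

\begin{corollary}
On the domain of all additive valuations over $m\ge2$ goods, every Nash mechanism has RAT-degree
\[
\min\Bigl\{|K|\;:\;i\in\{1,\dots,n\},\ i\notin K,\ \sum_{j\notin K\cup\{i\}}e_j<e_i(1-e_i)\Bigr\}.
\]
This equals $n-1$ if and only if $e_j\ge e_i(1-e_i)$ for all distinct $i$ and $j$.
\end{corollary}

We can now settle the conjecture.
In cake cutting the resource is the interval $[0,1]$, entitlements are equal, and a type is a piecewise-constant density that is non-negative and has positive integral.
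An agent's value for a piece is the integral of her density over it.
The theorem also holds if densities are required to be strictly positive, or to integrate to one, or both.

\begin{theorem}
\label{thm:cake}
For every $n\ge2$, every cake-cutting mechanism that maximises Nash welfare has RAT-degree exactly $n-1$.
In particular, there is an envy-free and Pareto-optimal mechanism of degree $n-1$.
\end{theorem}

\begin{proof}
Suppose that $|K|\le n-2$ and that $b$ is a safe manipulation for $v$, gaining at $w$.
Cut the cake into $m\ge2$ intervals on which $v$, $b$, $w$ and $t_K$ are all constant.
Restrict the mechanism to the permitted densities that are constant on these intervals, and record the fraction of each interval that each agent receives.
This is a Nash mechanism on a convex set of additive valuations over $m$ goods, and $b$ is still a safe manipulation in it.
But $U\ge1/n>\beta(1-\beta)$, contradicting Theorem~\ref{thm:main}.

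It remains to give a profitable lie with strictly positive densities when everyone is known.
Treat the two halves of the cake as two goods.
Let $v=(\beta,1-\beta)$ with $\beta=1/n$, and let the other agents bid a multiple of $(\beta/2,1)$.
If $i$ bids $(s,1-s)$ with $s\in\{\beta/2,\beta\}$, then the equilibrium prices are $(s,1-s)$, and the others strictly prefer to spend their total of $1-\beta$ on good 2.
So $i$ receives just good 1 when $s=\beta$.
When $s=\beta/2$ she receives good 1 and a positive fraction of good 2.

Nash-optimal allocations are Pareto-optimal, and with equal entitlements they are envy-free by (E1) and (E3).
\end{proof}

Degree $n$ would mean strategyproofness, which no proportional cake-cutting mechanism achieves even for two agents \citep{BuSongTao2023}.

\section{Beyond Additive Divisible Goods}
\label{sec:beyond}

Lemma~\ref{lem:prices} depends on gross substitutes, which can fail for non-additive valuations.
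We first show that a different labelling works when demand is single-valued.
We then give two settings in which no valid labelling exists with one unknown agent.

\subsection{Strictly convex preferences admit price labels}

Call a valuation \emph{regular} if it is strictly increasing and strictly quasi-concave.
Call a domain of regular valuations \emph{rich} if every additive valuation is a uniform limit, on $[0,1]^m$, of members of the domain.
An example is the family of CES valuations $(\sum_g a_gy_g^r)^{1/r}$ with all $a_g>0$ and $0<r<1$.

We use two standard facts \citep[Propositions 17.B.2 and 17.C.1]{MWG1995}.
Let $\Delta$ be the set of strictly positive price vectors that sum to one.
First, a regular agent with a fixed positive budget has a unique optimal bundle at each $p\in\Delta$.
This demand is continuous in $p$, exhausts the budget, and has a largest coordinate that tends to infinity as $p$ approaches the boundary of $\Delta$.
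Second, a continuous map $Z:\Delta\to\R^m$ has a zero if it is bounded below, satisfies $p\cdot Z(p)=0$, and has $\max_gZ_g(p)\to\infty$ as $p$ approaches the boundary.

In this subsection the manipulator may be a coalition $I$, disjoint from $J$ and $K$, and $\beta$ denotes its total entitlement.

\begin{theorem}
\label{thm:regular}
Let $M$ be a Nash mechanism on a rich domain of regular valuations, and let $U\ge\beta$.
If a joint misreport by $I$ makes some member strictly better off at some $w\in D^J$, then it makes some member strictly worse off at some $w'\in D^J$.
In particular, with equal entitlements $M$ has RAT-degree exactly $n-1$.
\end{theorem}

\begin{proof}
For $k\in I$ let $d^v_k(p)$ and $d^b_k(p)$ be her demands, with budget $e_k$, according to her type $v_k$ and her bid $b_k$.
Let $d^v$ and $d^b$ be their sums over $I$.
Let $d^K$ and $d^J$ be the total demands of $K$ and $J$ according to $t_K$ and $w$.
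Define
\[
h(p)=\bigl(d^v(p)-d^b(p)\bigr)^+,\qquad\delta(p)=p\cdot h(p),\qquad y(p)=h(p)+\Bigl(1-\frac{\delta(p)}U\Bigr)d^J(p),
\]
where the positive part is taken in each coordinate.
Since $\delta(p)\le\beta\le U$, we have $y(p)\ge h(p)\ge0$ and $p\cdot y(p)=U$.
In words, the unknown agents first buy whatever the coalition would additionally demand if it were truthful, and then spend their remaining money as $w$ prescribes.
The map $Z=d^K+d^b+y-\one$ meets the conditions above.
So it has a zero $p$, which we now fix.

Suppose that $d^v_k=d^b_k$ for every $k\in I$.
Then $y=d^J$, and the same allocation is an equilibrium at $w$ under both the truth and the lie.
By Remark~\ref{rem:basic}(a) every member receives the same bundle from $M$ in both cases, contrary to the hypothesis.
So $d^v_k\ne d^b_k$ for some $k\in I$.
Both bundles cost $e_k$ and her demand is unique, so $v_k(d^v_k)>v_k(d^b_k)$.

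Now let every agent of $J$ bid the additive valuation $p$.
At prices $p$ she is then indifferent between all bundles that exhaust her entitlement.
Under the lie we obtain an equilibrium at prices $p$ by giving $I$ and $K$ their demands and dividing $y$ among $J$ in proportion to their entitlements.
Under the truth we do the same with $y+d^b-d^v$ in place of $y$.
This bundle is non-negative because $y\ge h$, and it costs $U$.
By Remark~\ref{rem:basic}(a), agent $k$ receives $d^b_k$ in every Nash-optimal allocation under the lie, and $d^v_k$ in every one under the truth.

Finally, approximate the bid $p$ by members of $D$.
By Remark~\ref{rem:basic}(b), the bundles that $M$ gives to $k$ under the lie and under the truth converge to $d^b_k$ and $d^v_k$.
So she is strictly worse off under the lie for every close enough approximation.

With equal entitlements, taking $I=\{i\}$ shows that the degree is at least $n-1$.
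For the reverse inequality, take the additive instance of Theorem~\ref{thm:tight} with $J=\emptyset$, in which the lie gains under every choice of Nash-optimal allocations.
Approximate its valuations by members of $D$.
By Remark~\ref{rem:basic}(b), the lie still gains for a close enough approximation.
\end{proof}

\subsection{Piecewise-linear valuations allow safe manipulations}

One might expect Theorems~\ref{thm:main} and~\ref{thm:regular} to be special cases of a result for all concave homogeneous valuations.
There is no such result, even though each such valuation is a limit of regular ones.

\begin{theorem}
\label{thm:kinks}
With two goods and two equally entitled agents, every Nash mechanism on the domain of all valuations has RAT-degree $0$.
\end{theorem}

\begin{proof}
Let
\[
v(x)=\min\{\tfrac32x_1,\ x_1+x_2\},\qquad b(x)=\min\{\tfrac32x_1,\ 3x_2\}.
\]
Then $b\le v$, with equality when $x_1\le2x_2$.
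Let the other agent bid $w$.
Denote the bundles of the manipulator and of the other agent by $x,y$ under the truth and by $x',y'$ under the lie.

Suppose that $w(y)=y_2$.
Maximising the two Nash products gives $x=(1,0)$ and $x'=(1,1/2)$, with true values $1$ and $3/2$.
So the lie gains.
It remains to show that $v(x')\ge v(x)$ for every $w$.

\emph{Case 1: $x_1\le2x_2$.}
Since $b\le v$ and $b(x)=v(x)$, the truthful allocation is also Nash-optimal for the lie.
By Remark~\ref{rem:basic}(a), $v(x')\ge b(x')=b(x)=v(x)$.

\emph{Case 2: $x_1>2x_2$.}
Near $x$ the valuation $v$ is the sum of the coordinates.
So (E3) implies that the truthful prices satisfy $p_1\le p_2$, with equality if $x_2>0$.
If $x_2=0$, then $1/2=p_1x_1\le p_1$.
In either case $p=(1/2,1/2)$.
It follows that $v(x)=x_1+x_2=1$, $y_1<1/3$ and $y_2=1-y_1$.

Let $p'=(q,1-q)$ be the prices under the lie.
Applying (E3) to the bundle $(2,1)$ gives $b(x')\ge3/(2+2q)$.
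If $q\le1/2$, then $v(x')\ge b(x')\ge1$ and we are done.
Suppose that $q>1/2$.
Since $x'_1+x'_2\ge b(x')$,
\[
2\,p\cdot y'\le2-b(x')\le\frac{1+4q}{2+2q},\qquad\text{while}\qquad2\,p'\cdot y\le\frac{2(2-q)}3.
\]
By (E3) for the other agent, $w(y')\le2(p\cdot y')\,w(y)$ and $w(y)\le2(p'\cdot y)\,w(y')$.
Both values are positive, so multiplying gives
\[
1\le\frac{(1+4q)(2-q)}{3+3q}=1-\frac{(2q-1)^2}{3+3q}<1,
\]
a contradiction.
\end{proof}

\subsection{Indivisible goods halve the degree}

Now let the goods be indivisible and the valuations additive.
An allocation is \emph{EF1} if any envy of one agent for another disappears once some single good is removed from the envied bundle.
It is \emph{fractionally Pareto-optimal} (fPO) if no allocation, even a fractional one, Pareto-dominates it.
Allocations with both properties always exist \citep{Barman2018}, and they are the usual discrete counterpart of market equilibria with equal incomes.

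\begin{theorem}
\label{thm:indivisible}
With $n\ge2$ agents and $n$ indivisible goods, every mechanism whose output is always EF1 and fPO has RAT-degree at most $\lceil n/2\rceil$.
\end{theorem}

\begin{proof}
Let $|K|=\lceil n/2\rceil$, so that $|J|=\lfloor n/2\rfloor-1$.
Call $\lfloor n/2\rfloor$ of the goods \emph{large} and the rest \emph{small}.
The valuations $v$, $b$ and $t_k$ for $k\in K$ all give each small good value $1$.
Each large good has value $n$ under $v$, value $n+1$ under $t_k$, and value $n+2$ under $b$.
Fix any bids for $J$.

Under either bid of $i$, all the goods are allocated, by fPO.
Every agent of $K\cup\{i\}$ receives a good.
Otherwise EF1 would allow nobody to hold two goods, and at most $n-1$ would be allocated.
Moreover, among the agents of $K\cup\{i\}$, one who bids less for large goods cannot hold a large good while one who bids more holds a small good.
If this happened, exchanging fractions of the two goods at an intermediate rate would benefit both, contradicting fPO.

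Suppose that $i$ bids $v$ and receives a large good.
Fewer than $|K|$ large goods remain, so some known agent holds no large good and hence holds a small one.
We have just excluded this.
So the truth gives $i$ only small goods, with total value less than $n$.

Suppose that $i$ bids $b$ and receives no large good.
Then she holds a small good, and according to $b$ her bundle is worth less than one large good.
By EF1 nobody holds two large goods.
There are more large goods than unknown agents, so some known agent holds one, which is again excluded.
So the lie gives $i$ a large good, and true value at least $n$.
Thus $b$ gains at every profile of $J$.
\end{proof}

\section{Conclusions}

Maximum Nash welfare can be manipulated, but in cake cutting a single unknown participant makes every profitable lie risky.
The proof labels each lie with profiles in which the unknown agents repeat it, and for additive valuations over divisible goods this labelling succeeds whenever any labelling can.

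Several questions remain.
For cake cutting with unequal entitlements, the reduction in Theorem~\ref{thm:cake} shows that $U\ge\beta(1-\beta)$ rules out safe manipulation.
We do not claim the converse there, because the unknown agents can subdivide the two goods used in Theorem~\ref{thm:tight}.
Nor do we know whether the condition $U\ge\beta$ in Theorem~\ref{thm:regular} can be weakened.
For indivisible goods, we leave open whether the bound $\lceil n/2\rceil$ is attained, and whether degree $n-1$ becomes possible when fPO is relaxed to ordinary Pareto-optimality.

\begin{thebibliography}{99}

\bibitem[Archbold et~al.(2022)]{Archbold2022}
T.~Archbold, B.~de Keijzer and C.~Ventre.
Non-obvious manipulability for single-parameter agents and bilateral trade.
arXiv preprint, February 2022.

\bibitem[Archbold et~al.(2024)]{Archbold2024}
T.~Archbold, B.~de Keijzer and C.~Ventre.
Willy Wonka mechanisms.
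In \emph{AAMAS}, 2024.

\bibitem[Azevedo and Budish(2019)]{AzevedoBudish2019}
E.~M. Azevedo and E.~Budish.
Strategy-proofness in the large.
\emph{Review of Economic Studies}, 86, 2019.

\bibitem[Barman et~al.(2018)]{Barman2018}
S.~Barman, S.~K. Krishnamurthy and R.~Vaish.
Finding fair and efficient allocations.
In \emph{EC}, 2018.

\bibitem[Bei et~al.(2023)]{Bei2023}
X.~Bei, B.~Tao, J.~Wu and M.~Yang.
The incentive guarantees behind Nash welfare in divisible resources allocation.
In \emph{WINE}, 2023.

\bibitem[Bu et~al.(2023)]{BuSongTao2023}
X.~Bu, J.~Song and B.~Tao.
On existence of truthful fair cake cutting mechanisms.
\emph{Artificial Intelligence}, 319, 2023.

\bibitem[Chen et~al.(2012)]{Chen2012}
N.~Chen, X.~Deng, H.~Zhang and J.~Zhang.
Incentive ratios of Fisher markets.
In \emph{ICALP}, 2012.

\bibitem[Conitzer et~al.(2011)]{Conitzer2011}
V.~Conitzer, T.~Walsh and L.~Xia.
Dominating manipulations in voting with partial information.
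In \emph{AAAI}, 2011.

\bibitem[de Keijzer et~al.(2025)]{deKeijzer2025}
B.~de Keijzer, G.~Sch\"afer, A.~Tsikiridis and C.~Ventre.
The effectiveness of golden tickets and wooden spoons for budget-feasible mechanisms.
arXiv:2502.12306, 2025.

\bibitem[Demoor et~al.(2026)]{Demoor2026}
L.~Demoor, M.~Jan\'e-Ballar\'in, P.~Nunn, S.~Pramanik, A.~Pr\'evotat and M.~Yokoo.
Non-obvious manipulability with groups in Shapley--Scarf housing markets.
arXiv:2608.15631, 2026.

\bibitem[Eisenberg(1961)]{Eisenberg1961}
E.~Eisenberg.
Aggregation of utility functions.
\emph{Management Science}, 7, 1961.

\bibitem[Eisenberg and Gale(1959)]{EisenbergGale1959}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: the pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30, 1959.

\bibitem[Hartman et~al.(2025)]{Hartman2025}
E.~Hartman, E.~Segal-Halevi and B.~Tao.
It's not all black and white: degree of truthfulness for risk-avoiding agents.
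In \emph{EC}, 2025. arXiv:2502.18805.

\bibitem[Hurwicz(1972)]{Hurwicz1972}
L.~Hurwicz.
On informationally decentralized systems.
In \emph{Decision and Organization}. North-Holland, 1972.

\bibitem[Hurwicz(1979)]{Hurwicz1979}
L.~Hurwicz.
On allocations attainable through Nash equilibria.
\emph{Journal of Economic Theory}, 21, 1979.

\bibitem[Mas-Colell et~al.(1995)]{MWG1995}
A.~Mas-Colell, M.~D. Whinston and J.~R. Green.
\emph{Microeconomic Theory}.
Oxford University Press, 1995.

\bibitem[Ortega and Segal-Halevi(2022)]{OrtegaSegalHalevi2022}
J.~Ortega and E.~Segal-Halevi.
Obvious manipulations in cake-cutting.
\emph{Social Choice and Welfare}, 59, 2022.

\bibitem[Psomas and Verma(2022)]{PsomasVerma2022}
A.~Psomas and P.~Verma.
Fair and efficient allocations without obvious manipulations.
In \emph{NeurIPS}, 2022. arXiv:2206.11143.

\bibitem[Roberts and Postlewaite(1976)]{RobertsPostlewaite1976}
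D.~J. Roberts and A.~Postlewaite.
The incentives for price-taking behavior in large exchange economies.
\emph{Econometrica}, 44, 1976.

\bibitem[Segal-Halevi and Sziklai(2019)]{SegalHaleviSziklai2019}
E.~Segal-Halevi and B.~R. Sziklai.
Monotonicity and competitive equilibrium in cake-cutting.
\emph{Economic Theory}, 68, 2019.

\bibitem[Serizawa(2002)]{Serizawa2002}
S.~Serizawa.
Inefficiency of strategy-proof rules for pure exchange economies.
\emph{Journal of Economic Theory}, 106, 2002.

\bibitem[Troyan and Morrill(2020)]{TroyanMorrill2020}
P.~Troyan and T.~Morrill.
Obvious manipulations.
\emph{Journal of Economic Theory}, 185, 2020.

\end{thebibliography}

\end{document}
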